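\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CE}{\mathcal{C}_{exp}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Darboux Integrability with Multiplicities through First Order Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Integrability Theorem of Llibre and Pereira for a planar polynomial vector field $X$. Both of its parts are obtained from the operators $X-c$ acting on rational functions. The printed statement needs three corrections, and we show by counterexamples that none of them can be omitted.
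\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove, as directly as possible, that a polynomial vector field on $\C^2$ is integrable when it has enough invariant algebraic curves, counted with multiplicity.

Results of this kind begin with Darboux \cite{D}, who built first integrals from linear relations among cofactors. Jouanolou \cite{J} showed that two independent relations give a rational first integral; short proofs of his theorem are in \cite{S,CL,LZ}. Exponential factors were added to the count in \cite{Ch,CL}, and singular points were used in \cite{CLS} to shrink the space of cofactors. A second criterion comes from the extactic curves of Pereira \cite{P}, which go back to Lagutinskii (see \cite{DLS}).

Llibre and Pereira \cite{LP} combined these ideas in their Integrability Theorem, and the theory of multiplicity was later developed at length in \cite{CLP}. Part (a) of the theorem compares integrable multiplicities with the dimension of a restricted cofactor space $\Sigma_\cS$. Part (b) compares algebraic multiplicities with an explicit number $n_l(X)$.

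The statement in \cite{LP} cannot be proved word for word, because it is false in three respects.
\begin{itemize}
\item[(i)] Its count includes the constant and polynomial exponential coefficients once for each curve. Constants must be left out, and polynomials counted only once.
\item[(ii)] Part (a.3) needs the hypothesis $\dv X\in\Sigma_\cS$. This is automatic when no singular points are used.
\item[(iii)] In part (b) the inequality must be strict, unless the line at infinity is invariant and $l\ge2$.
\end{itemize}
We prove the whole theorem with these corrections and no further restriction. Our count in (a) is at least the corrected one, and our threshold in (b) is lower when the line at infinity is invariant and $l\geq 2$.

Earlier treatments use separate arguments for Jouanolou's theorem, for the vanishing of the extactic curve and for its degree. Here all three come from the operator $X-c$, for suitable rational functions $c$:
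\[
\begin{array}{lcl}
c=-\dv X & \text{gives} & \text{the rational first integral in part (a)},\\
c=X(w)/w & \text{makes} & \text{the extactic matrix triangular},\\
c=mh & \text{controls} & \text{the extactic degree and the cofactors at infinity}.
\end{array}
\]
In the last line $m$ is an integer and $h$ is the polynomial in \eqref{radial}. We never solve the differential equation or pass to the projective plane, and no result from the works above is assumed. The sources of the individual ideas are given in Section \ref{final}.

Section \ref{prelim} fixes the notation and treats the extactic determinant. Section \ref{mult} defines the multiplicities, and Section \ref{sing} deals with singular points and infinity. The theorem is stated and proved in Section \ref{main}. Section \ref{examples}, which the proof does not use, contains the counterexamples.

\section{Preliminaries}\label{prelim}

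\subsection{Vector fields and first integrals}

Let $X=a\,\partial_x+b\,\partial_y$ be a polynomial vector field of degree $d=\max(\deg a,\deg b)$, regarded as a derivation of $K=\C(x,y)$. We assume $d\ge1$, since a constant field has a linear first integral. We write $\C_m[x,y]$ for the space of polynomials of degree at most $m$, which is zero if $m<0$. On $K$ we put $\deg(u/v)=\deg u-\deg v$ and $\deg0=-\infty$.

A non-constant, possibly multivalued, function $H$ is a \emph{first integral} if $X(H)=0$, and an \emph{integrating factor} if $X(H)=-H\dv X$. It is \emph{Darbouxian} if $H=e^g\prod\phi_i^{\lambda_i}$ with $g\in K$, $\phi_i\in\C[x,y]$ and $\lambda_i\in\C$.

Given $c_1,c_2,\ldots\in K$, define $\C$-linear operators on $K$ by
\[
D_0=1,\qquad D_k=(X-c_k)\,D_{k-1}.
\]

\begin{lemma}\label{kernel}
If $X$ has no rational first integral, then $\dim_\C\ker D_k\le k$.
\end{lemma}

\begin{proof}
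If $X-c$ kills two non-zero elements $u,v\in K$, then $X(u/v)=0$, so $u/v\in\C$. Thus each of the $k$ factors of $D_k$ has a kernel of dimension at most one.
\end{proof}

\subsection{Invariant algebraic curves and exponential factors}

\begin{definition}
A non-constant polynomial $f$ is an \emph{invariant algebraic curve} if its \emph{cofactor} $X(f)/f$ is a polynomial, necessarily in $\C_{d-1}[x,y]$. Curves are \emph{distinct} if they are pairwise coprime. For a non-zero polynomial $f$ put
\[
\CE(f)=\{\,g\in\C[x,y,1/f] : X(g)\in\C_{d-1}[x,y]\,\}.
\]
Such a $g$ is an \emph{exponential coefficient}, and $e^g$ is an \emph{exponential factor}.
\end{definition}

\subsection{Extactic curves}

\begin{definition}
Let $l\ge1$, let $N=(l+1)(l+2)/2$, and let $v_1,\ldots,v_N$ be a basis of $\C_l[x,y]$. The $l$-th \emph{extactic curve} is the polynomial $\E_l(X)=\det\big(X^{k-1}v_i\big)_{1\le k,i\le N}$. A change of basis multiplies it by a non-zero constant.
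\end{definition}

By the Leibniz rule, $D_k$ equals $X^k$ plus a $K$-linear combination of lower powers of $X$. Row operations therefore give
\begin{equation}\label{rows}
\E_l(X)=\det\big(D_{k-1}v_i\big)_{1\le k,i\le N}\qquad\text{for every choice of } c_1,c_2,\ldots\in K .
\end{equation}

\begin{proposition}\label{nonzero}
If $X$ has no rational first integral, then $\E_l(X)\ne0$.
\end{proposition}

\begin{proof}
We choose the $c_k$ one after another so that $D_k$ kills $v_1,\ldots,v_k$. If $D_{k-1}$ kills $v_1,\ldots,v_{k-1}$, then $w_k=D_{k-1}v_k\neq0$ by Lemma \ref{kernel}, and $c_k=X(w_k)/w_k$ works. The matrix in \eqref{rows} is now triangular, so $\E_l(X)=w_1\cdots w_N\ne0$.
\end{proof}

\section{Multiplicities of invariant algebraic curves}\label{mult}

From now on $f_1,\ldots,f_q$ are distinct invariant algebraic curves of $X$. They need not be irreducible or reduced.

\subsection{Algebraic multiplicity}

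\begin{definition}
The \emph{$l$-algebraic multiplicity} $\mu_{a,l}(X,f_j)$ is the largest $m$ such that $f_j^m$ divides $\E_l(X)$. It is infinite if $\E_l(X)=0$.
\end{definition}

\subsection{Integrable multiplicity}

\begin{definition}
The \emph{total integrable multiplicity} of the curves is
\[
\mu=q+\dim_\C\big(\CE(f_1\cdots f_q)/\C\big),
\]
which may be infinite. We denote by $\Omega$ the vector space of closed rational $1$-forms
\[
\omega=\sum_{j=1}^q\lambda_j\frac{\dd f_j}{f_j}+\dd g,\qquad \lambda_j\in\C,\quad g\in\CE(f_1\cdots f_q).
\]
\end{definition}

Such a form equals $\dd H_\omega/H_\omega$ for the Darbouxian function $H_\omega=e^g\prod f_j^{\lambda_j}$. By definition, $\omega(X)=X(H_\omega)/H_\omega$ lies in $\C_{d-1}[x,y]$.

\begin{proposition}\label{dimension}
The space $\Omega$ has dimension $\mu$.
\end{proposition}

\begin{proof}
Suppose $\omega=0$. Take a point of $\{f_j=0\}$ lying on no other curve $f_i$, and a line through it not contained in $\{f_j=0\}$. On this line, the residue of $\omega$ at the point is $\lambda_j$ times the order of vanishing of $f_j$. Hence every $\lambda_j$ is zero, and then $g$ is constant.
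\end{proof}

\begin{remark}\label{count}
The count in \cite{LP} is $\sum_j\mu_i(X,f_j)$, where $\mu_i(X,f)=1+\dim\CE(f)$. Every $\CE(f_j)$ contains the space $\CE(1)\supseteq\C$ of polynomial coefficients. After correction (i) the count becomes
\[
\sum_{j=1}^q\big(1+\dim\CE(f_j)/\CE(1)\big)+\dim\CE(1)/\C .
\]
This is at most $\mu$. Indeed, if $\sum g_j$ is a polynomial and $g_j\in\CE(f_j)$, then each $g_j$ is a polynomial, because the denominators are pairwise coprime.
\end{remark}

\section{Singular points and the line at infinity}\label{sing}

\subsection{Finite singular points}

For $p=(x_0,y_0)$, let $TI_p\subseteq\C[x,y]$ be the ideal generated by the monomials in $x-x_0$ and $y-y_0$ that occur in the Taylor expansions at $p$ of elements of the ideal $(a,b)$.

\begin{proposition}\label{finite}
If no $f_j$ vanishes at $p$, then $\omega(X)\in TI_p$ for all $\omega\in\Omega$.
\end{proposition}

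\begin{proof}
We have $\omega=A\,\dd x+B\,\dd y$ with $A,B$ regular at $p$. So each Taylor monomial of the polynomial $\omega(X)=Aa+Bb$ is a multiple of a Taylor monomial of $a$ or $b$.
\end{proof}

\subsection{The line at infinity}

Let $a_d,b_d$ be the homogeneous parts of degree $d$ of $a,b$. The line at infinity $\ell_\infty$ is \emph{invariant} if $xb_d\ne ya_d$. Otherwise
\begin{equation}\label{radial}
X=Y+h\,(x\partial_x+y\partial_y),
\end{equation}
where $Y$ has degree at most $d-1$ and $h\ne0$ is homogeneous of degree $d-1$. In that case Euler's formula shows that $x\partial_x+y\partial_y-m$ maps $\C_m[x,y]$ into $\C_{m-1}[x,y]$. Hence
\begin{equation}\label{euler}
(X-mh)\,\C_m[x,y]\subseteq\C_{m+d-2}[x,y]\qquad\text{for every integer } m .
\end{equation}
Define a space $\Gamma$ and a number $e_l(X)$ as follows:
\[
\begin{array}{lll}
\Gamma=\C_{d-1}[x,y], & e_l(X)=\tfrac23\,lN+(d-1)\tbinom N2 & \text{if $\ell_\infty$ is invariant},\\[4pt]
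\Gamma=\C_{d-2}[x,y]\oplus\C h,\quad & e_l(X)=lN+(d-2)\tbinom N2\quad & \text{otherwise}.
\end{array}
\]

\begin{proposition}\label{infinity}
We have $\omega(X)\in\Gamma$ for all $\omega\in\Omega$, and $\deg\E_l(X)\le e_l(X)$.
\end{proposition}

\begin{proof}
If $\ell_\infty$ is invariant, the first claim is clear. For the second, use $\deg X^kv_i\le\deg v_i+k(d-1)$ and the basis of monomials, whose degrees add up to $\sum_{m=0}^l m(m+1)=\frac23lN$.

Now suppose that \eqref{radial} holds. Choose $c_{k+1}=(l+k(d-2))h$. Then $\deg D_kv_i\le l+k(d-2)$ by \eqref{euler}, and \eqref{rows} gives the bound on $\deg\E_l(X)$.

For a non-zero polynomial $u$, \eqref{euler} also gives
\[
X(u)/u=(\deg u)\,h+\rho,\qquad\deg\rho\le d-2 .
\]
This extends to all non-zero $u\in K$, since $X(u)/u$ and $\deg u$ both turn quotients into differences. Taking $u=f_j$ we get $X(f_j)/f_j\in\Gamma$. For an exponential coefficient $g\ne0$ of degree $m$ we get $X(g)=g\,(mh+\rho)$. If $m>0$ this has degree $m+d-1>d-1$, which is excluded. So $m\le0$, and then $\deg X(g)\le d-2$.
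\end{proof}

\section{Darboux integrability}\label{main}

\begin{definition}
The \emph{restricted cofactor space} of a finite, possibly empty, set $\cS\subset\C^2$ is $\Sigma_\cS=\Gamma\cap\bigcap_{p\in\cS}TI_p$.
\end{definition}

This is the space defined in \cite{LP}. Since $\binom N2=(l^4+6l^3+11l^2+6l)/8$, the threshold of \cite{LP} can be written as
\[
n_l(X)=\begin{cases}
lN-l+(d-1)\binom N2=e_l(X)+l\,(N/3-1)&\text{if $\ell_\infty$ is invariant},\\[2pt]
lN+(d-2)\binom N2=e_l(X)&\text{otherwise}.
\end{cases}
\]

\begin{theorem}[Integrability Theorem]\label{thm}
Let $X$ be a vector field of degree $d$, and let $f_1,\ldots,f_q$ be distinct invariant algebraic curves with total integrable multiplicity $\mu$.
\begin{itemize}
\item[(a)] Let $\cS$ be a finite set of singular points of $X$ lying on none of the curves, and let $\sigma=\dim\Sigma_\cS$.
\begin{itemize}
\item[(a.1)] When $\mu\ge\sigma+2$, there is a rational first integral.
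\item[(a.2)] When $\mu\ge\sigma+1$, there is a Darbouxian first integral.
\item[(a.3)] When $\mu\ge\sigma$ and $\dv X\in\Sigma_\cS$, there is a Darbouxian first integral or a Darbouxian integrating factor.
\end{itemize}
\item[(b)] Put $M_l=\sum_j\deg(f_j)\,\mu_{a,l}(X,f_j)$. If $M_l>e_l(X)$ for some $l\ge1$, there is a rational first integral. In particular $M_l>n_l(X)$ always suffices, and $M_l\ge n_l(X)$ suffices if $\ell_\infty$ is invariant and $l\ge2$.
\end{itemize}
\end{theorem}

\begin{proof}
By Propositions \ref{finite} and \ref{infinity}, $\omega\mapsto\omega(X)$ is a linear map $\Omega\to\Sigma_\cS$. By Proposition \ref{dimension} its kernel $Z$ has dimension at least $\mu-\sigma$.

(a.1) Each $\omega\in Z$ can be written $\omega=R\,(b\,\dd x-a\,\dd y)$ with $R\in K$, and $\dd\omega=0$ reads $X(R)+R\dv X=0$. So the operator $X+\dv X$ has a kernel of dimension at least two, and Lemma \ref{kernel} gives a rational first integral.

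(a.2) If $0\ne\omega\in Z$, then $H_\omega$ is a first integral.

(a.3) If $Z\ne0$ we conclude as in (a.2). If $Z=0$ the map is onto, so $\omega(X)=-\dv X$ for some $\omega\in\Omega$. When $\dv X\ne0$, the function $H_\omega$ is non-constant and is an integrating factor. When $\dv X=0$, a polynomial primitive of $b\,\dd x-a\,\dd y$ is a first integral.

(b) If there is no rational first integral, then $\E_l(X)\ne0$ by Proposition \ref{nonzero}. The pairwise coprime polynomials $f_j^{\mu_{a,l}(X,f_j)}$ divide it, so $M_l\le\deg\E_l(X)\le e_l(X)$ by Proposition \ref{infinity}. The last sentence of (b) holds because $N=3$ for $l=1$ and $N>3$ for $l\ge2$.
\end{proof}

\begin{remark}
We always have $\dv X\in\Gamma$, because under \eqref{radial} its part of degree $d-1$ is $(d+1)h$. So the added hypothesis in (a.3) concerns only the points of $\cS$. At a non-degenerate singular point $p$ the ideal $TI_p$ is maximal, and the hypothesis is the familiar condition $\dv X(p)=0$ that $p$ be weak.
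\end{remark}

\section{Why the corrections are needed}\label{examples}

Recall that if there is a rational first integral, every orbit lies in an algebraic curve.

\begin{example}[Part (a.3), and constants in the count]
Take
\[
X=x(1-y)\,\partial_x+y(x-y-1)\,\partial_y,\qquad f_1=x,\quad f_2=y,\quad\cS=\{p\},\quad p=(2,1).
\]
The line at infinity is invariant, and the linear part at $p$ has trace $-1$ and determinant $2$. Thus $\sigma=2\le\mu$. We show that $X$ has neither a Darbouxian first integral nor a Darbouxian integrating factor.

First, the axes are the only irreducible invariant curves. Let $f$ be another, of degree $n\geq1$ and cofactor $\alpha+\beta x+\gamma y$. Restricting to $y=0$ gives $\beta=0$ and $f(x,0)=\kappa x^\alpha$, with $\kappa\ne0$ and $\alpha$ a non-negative integer. Restricting to $x=0$ and comparing lowest terms gives $\alpha=-\operatorname{ord}_0f(0,y)\le0$. Hence $f(x,0)$ is constant, so the leading form $F$ of $f$ is exactly divisible by $y^m$ for some $m\ge1$. By Euler's formula, the terms of degree $n+1$ in $X(f)=\gamma yf$ give $x\,\partial_yF=(\gamma+n)F$. This is impossible, since $y^m$ divides only the right side.

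Next let $H=e^g\prod\phi_i^{\lambda_i}$, with the $\phi_i$ irreducible and coprime and $\lambda_i\ne0$, and suppose that
\[
X(H)/H=X(g)+\sum\lambda_iX(\phi_i)/\phi_i
\]
is a polynomial. A pole of $g$ along a non-invariant curve would give $X(g)$ a pole of order at least two, which the sum cannot cancel. A non-invariant $\phi_i$ would then leave a simple pole. So the $\phi_i$ and the poles of $g$ lie on the axes, and $H$ is holomorphic and non-zero near $p$.

Since $X(H)(p)=0$ and $\dv X(p)=-1$, the function $H$ is not an integrating factor. If $X(H)=0$, then $H$ is constant on a real neighbourhood of the attracting focus $p$, and hence constant.

So (a.3) fails without the hypothesis on $\dv X$. If constants are counted, as in the literal definition of $\mu_i$, the count is at least $4=\sigma+2$, and (a.1) and (a.2) fail as well.
\end{example}

\begin{example}[Polynomials in the count]
Take $X=(1-x^2)\,\partial_x+\partial_y$, the curves $x-1$ and $x+1$, and $\cS=\emptyset$, so that $\sigma=3$. Both $y$ and $y^2$ are exponential coefficients. Counting them for each curve gives at least $6>\sigma+2$, even without constants. But the orbit $x=\tanh y$ is transcendental, so there is no rational first integral.
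\end{example}

\begin{example}[Equality in part (b)]
Let $\theta$ be an irrational real number. The field $x\partial_x+\theta y\partial_y$ leaves $\ell_\infty$ invariant and has $\E_1=\theta(\theta-1)xy$. For the two axes, $M_1=2=n_1$. There is no rational first integral, because the orbit $(e^t,e^{\theta t})$ is transcendental.

Now put $h=x+\theta y$, $z=1-x-y$ and
\[
X=x(h-1)\,\partial_x+y(h-\theta)\,\partial_y .
\]
Here $d=2$, the line $\ell_\infty$ is not invariant, and $X(z)=hz$. In the coordinates $(x/z,y/z)$ this is the previous field up to sign, so it has no rational first integral. The basis $x^iy^jz^{l-i-j}$ of $\C_l[x,y]$ consists of eigenvectors of $X-lh$, with distinct eigenvalues $-(i+\theta j)$. By \eqref{rows} with all $c_k=lh$, the polynomial $\E_l(X)$ is a non-zero Vandermonde determinant times $(xyz)^{lN/3}$. For the three lines $x,y,z$ we get $M_l=lN=n_l(X)$ for every $l\ge1$.
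\end{example}

\section{Final remarks}\label{final}

The ingredients of the proof are classical. What we contribute is the arrangement that lets one family of operators do all the work, together with the corrections. The use of closed forms in (a.1) is Jouanolou's idea \cite{J}, and the quotient of two integrating factors is also the step used in \cite{LP}. Proposition \ref{nonzero} is the Wronskian criterion of differential algebra \cite{K}. Its usual proof differentiates a minimal linear relation, and as we recall it, that is the proof given for extactic curves in \cite{CLP}. We used instead the factorization of a linear differential operator due to Frobenius (see \cite{Po}), because the same identity \eqref{rows} then bounds the degree. The degree was computed in \cite{P} by lifting the field to $\C^3$.

In \cite{LP} and \cite{P}, the corresponding step of (b) goes through local solutions, the Veronese map and the theorem that a field with only algebraic orbits has a rational first integral. Proposition \ref{nonzero} replaces all three. The restrictions on cofactors in Propositions \ref{finite} and \ref{infinity} are those of \cite{LP}. There Proposition \ref{finite} is proved by a minimal monomial argument, once for curves and once for exponential factors.

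The observation that $\omega(X)$ lies in the ideal generated by $a,b$ in the local ring $\mathcal O_p$ also appears in \cite[Corollary 4.7]{DFMM}. It shows that Theorem \ref{thm} remains true with $TI_p$ replaced by the possibly smaller ideal $(a,b)\mathcal O_p\cap\C[x,y]$. The Liouvillian integrable Lotka--Volterra fields were classified in \cite{MO}; we argued directly in the first example to keep it self-contained. Our corrections refer to the text of \cite{LP}, and we make no claim about the statements in \cite{CLP}.

\end{document}
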